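\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\numberwithin{equation}{section}

\begin{document}
\title[Non-signaling and the range of non-local correlations]{Transitivity of non-locality and the range of quantum non-local correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast Bell non-locality can be lost with distance in a theory without superluminal signaling. Two constructions are used: 1. A three-party quantum experiment in which two pair marginals force the third to be fully non-local in every non-signaling extension, and 2. A chain whose nearest-neighbour marginals force any prescribed quantum correlation between its ends, to any accuracy. The first settles the problem of the transitivity of non-locality for quantum correlations. Together they give an optimal inequality between the local weight of a distant pair and the deviations from quantum mechanics of nearby pairs. If pairs are Bell local beyond a distance $D$, the worst-case deviation within any distance $r\le D$ is at least $r/(D+r)$, and there is a model in which it is at most $3r/D$. In particular, a bounded range such as the one proposed in Hamilton-Randers theory cannot be combined with both non-signaling and exact quantum statistics at short distance, however gradual the transition is.
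\end{abstract}
\maketitle

\section{Introduction}
Distance plays no role in the quantum prediction for a Bell experiment \cite{Bell}. A physical mechanism behind that prediction, on the other hand, would be expected to have a limited speed or a limited reach. Experiments can only push such limits further away. It is therefore natural to ask whether they are compatible with a principle that one wishes to keep anyway, namely that no message travels faster than light.

Gallego Torrom\'e \cite{GT} proposed a mechanism of limited reach within Hamilton-Randers theory, a deterministic theory from which quantum mechanics is meant to emerge \cite{GT2}. His main conclusion is that quantum correlations are instantaneous but have a bounded spatial range, and he gives evidence that this does not permit signaling. Entanglement is expected to fade slowly, and no relation is given between the distance where it starts to fade and the distance where it is gone.

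For a limited speed the question has been answered. Following a suggestion of Scarani and Gisin \cite{SG}, it was proved that hidden influences of finite speed lead to signaling \cite{Bancal,Barnea}, and more robust witnesses have been found recently \cite{Li}. Scarani, Bancal, Suarez and Gisin \cite{SBSG} extended the argument to instantaneous influences with a sharp spatial cutoff. This is the earlier result closest to ours. It requires both members of a distant pair to be within the quantum regime of a common observer. Hence it says nothing if the transition from quantum to local behaviour extends over more than a factor of two in distance.

Behind these arguments lies a basic problem. Can the correlations of Alice with Bob and of Bob with Charlie force those of Alice with Charlie to be non-local, by non-signaling alone? Coretti, H\"anggi and Wolf \cite{CHW} found such a {\it transitivity of non-locality} among general non-signaling correlations, and left open whether it occurs for quantum ones. The witnesses of \cite{Bancal,Barnea,Li} bypass the problem by assuming locality conditioned on the results of the other observers. Chen et al.\ \cite{Chen} obtained transitivity for density matrices, where only quantum extensions have to be considered. To our knowledge the problem for correlations has remained open. It is this version that matters for a theory which departs from quantum mechanics.

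The aim of this paper is to solve that problem, extend the solution to chains of any length, and deduce the relation between the range of the correlations and the accuracy of quantum mechanics at short distance. Transitivity is Theorem \ref{transitivity}. The main inequality is Theorem \ref{main}: in suitable experiments, the local weight of the two ends of a chain is bounded by the sum of the deviations from quantum mechanics on its links, up to an arbitrarily small error. Its coefficients are optimal. Only the statistics of pairs enter, and nothing is assumed about hidden variables.

\section{Hamilton-Randers theory and the operational meaning of a bounded range}
We need only a few features of the proposal in \cite{GT}. The sub-quantum degrees of freedom evolve cyclically in a second time parameter, with respect to which they are slower than light. For a system of mass $M$ the cycles have semi-period $T$, and the range of the correlations obeys
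\begin{align}
d_{cor}\le c\,T,\qquad T=T_{min}\exp\left(T_{min}Mc^2/\hbar\right).
\label{range}
\end{align}
For massless particles the bound is the universal length $cT_{min}$. We consider the following three assertions of that proposal.
\begin{itemize}
\item[(H1)] A pair of sufficiently close particles has the quantum statistics.
\item[(H2)] A pair separated by more than the bound \eqref{range} loses its entanglement, so that its statistics are Bell local.
\item[(H3)] Signaling faster than light is impossible.
\end{itemize}
We read (H1) and (H2) as statements about every pair, including pairs entangled with further particles, with distances that do not depend on the internal state. We also make the usual idealization that any finite-dimensional state and measurement can be realized, for instance with one multimode photon per observer.

An {\it experiment} consists of a finite-dimensional quantum state shared by sites $0,\dots,n$ and finitely many measurements (POVMs) at each site, each with finitely many outcomes. A {\it behaviour} is any family of probability distributions $p(a_0,\dots,a_n|x_0,\dots,x_n)$ for the outcomes given the settings. The behaviour given by Born's rule is denoted by $q$. A behaviour is {\it non-signaling} if, for every $i$, the joint distribution of the outcomes at the sites other than $i$ does not depend on $x_i$. The probability of an event is then independent of the settings at the sites that it does not involve, and we may choose those settings at will. In particular, the pair marginals $p_{ij}$ are well defined.

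The pairs $(i-1,i)$ are called {\it links}. An {\it extension} of an experiment is a non-signaling behaviour $p$ with $p_{i-1,i}=q_{i-1,i}$ on every link. It need not be quantum. We write $\|p_{ij}-q_{ij}\|$ for the total variation distance, maximized over the two settings. A pair behaviour is {\it local} if it is a mixture of deterministic behaviours in which each outcome depends only on the setting at the same site. The {\it local weight} $\lambda(P)$ is the largest $\lambda$ for which $P=\lambda P_{loc}+(1-\lambda)P'$, with $P_{loc}$ local and $P'$ a behaviour \cite{EPR2}. Thus $P$ is local if $\lambda(P)=1$. It is called {\it fully non-local} if $\lambda(P)=0$.

By a {\it theory} we mean a rule that assigns a behaviour to each experiment and each choice of positions $y_0,\dots,y_n$. The settings are freely chosen, and the measurements performed, at time zero of a fixed inertial frame. For some positions the non-signaling condition is stronger than (H3) \cite{GPR}. We avoid this difficulty by using only sites in {\it convex position}, meaning that none lies in the convex hull of the others. For each $i$ there is then a unit vector $e$ with $e\cdot(y_j-y_i)>0$ for all $j\neq i$. For large $L$,
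\begin{align*}
|y_i+Le-y_j|^2=L^2-2L\,e\cdot(y_j-y_i)+|y_j-y_i|^2<L^2 .
\end{align*}
A receiver at $y_i+Le$ can therefore collect all the other outcomes before light from site $i$ arrives. Thus in convex position (H3) implies that the behaviour is non-signaling.

For a theory satisfying (H3) we define
\begin{align}
\delta(r)=\sup_{|y_i-y_j|\le r}\|p_{ij}-q_{ij}\|,\qquad
\Lambda(\ell)=\inf_{|y_i-y_j|>\ell}\lambda(p_{ij}),
\label{profiles}
\end{align}
where the supremum and the infimum run over all experiments in convex position and all pairs at the indicated distances. Assertion (H1) gives $\delta(r)=0$ for some $r>0$. Assertion (H2) gives $\Lambda(D)=1$ for some finite $D$.

\section{Bound entanglement and a mechanism for the transitivity of non-locality}
Let Alice, Bob and Charlie occupy the sites $0$, $1$ and $2$. We first construct a game that Alice and Charlie win with certainty using a state with positive partial transpose (PPT), and that no local behaviour wins with certainty. The PPT property will then allow Bob to exclude every losing pair of outcomes through his correlations with each of them separately.

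Give Alice and Charlie two qubits each. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with indices modulo $3$. The fifteen non-trivial Pauli operators on $\mathbb{C}^4$ split into five commuting triples,
\begin{align*}
\mathcal{T}_i&=\{\sigma_i\otimes I,\ I\otimes\sigma_i,\ \sigma_i\otimes\sigma_i\},\qquad i=1,2,3,\\
\mathcal{T}_4&=\{\sigma_i\otimes\sigma_{i+1}\}_{i=1}^3,\qquad
\mathcal{T}_5=\{\sigma_i\otimes\sigma_{i-1}\}_{i=1}^3 .
\end{align*}
Let $\mathcal{B}_x=\{e_{x,a}\}_{a=1}^4$ be the joint eigenbasis of $\mathcal{T}_x$. Let $U_i$ be $\sigma_i\otimes\sigma_i$ acting on the first qubit of Alice and the first qubit of Charlie, and let $V_i$ be the same operator on their second qubits. These six operators commute, and $U_1U_2U_3=V_1V_2V_3=-I$. Define
\begin{align*}
\Delta_i&=\tfrac14(I+U_i)(I-V_i),\qquad i=1,2,3,\\
\Delta_4&=\tfrac14\Big(I+\sum_iU_iV_{i+1}\Big),\qquad
\Delta_5=\tfrac14\Big(I+\sum_iU_iV_{i-1}\Big).
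\end{align*}
Each $\Delta_x$ has the form $\frac14(I+\sum_{P\in\mathcal{T}_x}t_P\,P\otimes P)$, with signs $t_P$ whose product is $1$. It is the projector onto the states in which Charlie's eigenvalue of each $P\in\mathcal T_x$ is $t_P$ times Alice's. Its range is spanned by four vectors $e_{x,a}\otimes f_{x,a}$, where $\{f_{x,a}\}_a$ is a reordering of $\mathcal{B}_x$. Put
\begin{align}
\rho=\frac1{12}\Big(2I-\sum_{x=1}^5\Delta_x\Big).
\end{align}
This is a uniform mixture of six products of Bell states, of the type introduced by Benatti, Floreanini and Piani \cite{BFP}. We prove the properties that we need.

\begin{lemma}\label{state}
{\rm (i)} $\rho$ is a PPT state, and $\rho\,(e_{x,a}\otimes f_{x,a})=0$ for all $x,a$.

{\rm (ii)} Any four vectors taken from four different bases $\mathcal{B}_x$ are linearly independent.
\end{lemma}
\begin{proof}
(i) On a joint eigenvector, the $U_i$ and $V_i$ have eigenvalues $\alpha_i,\beta_i=\pm1$ with $\alpha_1\alpha_2\alpha_3=\beta_1\beta_2\beta_3$. Partial transposition changes the signs of $U_2$ and $V_2$, which preserves this equality. Under this equality each $\Delta_x$ takes the value $0$ or $1$. Hence $\rho$ and its partial transpose are both positive if at most two of the five values can be $1$.

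If $\Delta_1=\Delta_2=\Delta_3=1$, then all $\alpha_i=1$ and all $\beta_i=-1$, which violates the equality. If two of these three values are $1$, then $\alpha$ has at least two positive entries and $\beta$ has at most one. Then $\beta$ is not a cyclic shift of $\alpha$, so $\Delta_4=\Delta_5=0$. If $\Delta_4=\Delta_5=1$, then all six signs agree, so $\Delta_1=\Delta_2=\Delta_3=0$. This proves positivity.

We have $\tr\Delta_x=4$, and $\tr\Delta_x\Delta_{x'}=1$ for $x\ne x'$. Thus $\tr\rho=1$ and $\tr\rho\Delta_x=(8-4-4)/12=0$, which gives $\rho\Delta_x=0$.

(ii) The projector onto a vector of $\mathcal{B}_x$ is $\frac14(I+\sum_{P\in\mathcal{T}_x}\pm P)$. So vectors from different bases have an inner product of modulus $1/2$. The basis $\mathcal{B}_3$ is the computational basis. For $x\ne3$, the three operators in $\mathcal{T}_x$ map $|00\rangle$ to the other three computational vectors, up to fourth roots of unity. After a choice of phase, every coordinate of a vector of $\mathcal{B}_x$ is therefore half a fourth root of unity.

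It follows that four times an inner product between different bases is a Gaussian integer of modulus $2$, that is, twice a fourth root of unity. If $G$ is the Gram matrix of the four vectors, then $2G$ has diagonal entries $2$ and fourth roots of unity elsewhere. Modulo the Gaussian prime $1+\mathrm{i}$ these entries are $0$ and $1$ respectively, and $-1\equiv1$. Hence $\det(2G)$ is congruent to the number of derangements of four objects, which is $9$. So $\det G\ne0$.
\end{proof}

We next need measurements that exclude with certainty one member of a list of states. Such measurements on several copies appear in \cite{PBR}, and Renner et al.\ \cite{Renner} used them to obtain full non-locality from copies of any pure entangled state. Our game follows that scheme. Here the states to be excluded are mixed and their supports intersect, so a different existence result is required. Its hypothesis is known in phase retrieval as the complement property \cite{BCE}.

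\begin{lemma}\label{exclusion}
Let $\mathcal{N}_1,\dots,\mathcal{N}_m$ be subspaces of a finite-dimensional Hilbert space $\mathcal{H}\neq0$. Call a set of labels spanning if the corresponding subspaces span $\mathcal{H}$. Suppose that, for every set of labels, either the set or its complement is spanning. Then for all large $k$ there is a POVM $(F_1,\dots,F_m)$ on $\mathcal{H}^{\otimes k}$ such that each $F_\xi$ vanishes on $(\mathcal{N}_\xi^\perp)^{\otimes k}$.
\end{lemma}
\begin{proof}
Let $P_\xi$ be the projector onto $\mathcal{N}_\xi$, and put
\begin{align*}
\Pi^{(k)}_\xi=I-(I-P_\xi)^{\otimes k},\qquad \Theta=I-\frac1m\sum_\xi P_\xi .
\end{align*}
The set of all labels is spanning, so $\|\Theta\|<1$.

Consider first a measurement that may fail. On each tensor factor, choose a label $\xi$ uniformly and independently, and test $P_\xi$. If some tests succeed, output the label of one of them, chosen uniformly. Let $F'_\xi$ be the effect of the output $\xi$. The effect of failure is $\Theta^{\otimes k}$. If $\nu$ tests with label $\xi$ succeed, the probability of the output $\xi$ lies between $\nu/k$ and $\nu$. The mean of $\nu$ is represented by $m^{-1}\sum_lP_{\xi,l}$, where $P_{\xi,l}$ acts on the factor $l$. Since $\Pi^{(k)}_\xi\le\sum_lP_{\xi,l}\le k\,\Pi^{(k)}_\xi$,
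\begin{align}
\frac1{km}\,\Pi^{(k)}_\xi\le F'_\xi\le\frac km\,\Pi^{(k)}_\xi,\qquad \sum_\xi F'_\xi=I-\Theta^{\otimes k}.
\label{approximate}
\end{align}

We now absorb the failure effect. For a product vector $w\in\mathcal{H}^{\otimes m}$, let $\mathcal I(w)$ be the set of labels $\xi$ such that some factor of $w$ lies in $\mathcal{N}_\xi$. The product vectors for which $\mathcal I(w)$ is spanning generate $\mathcal{H}^{\otimes m}$. To see this, expand any product vector one factor at a time, recording the labels used in each term. While the recorded set is not spanning, its complement is, so the next factor can be expanded in subspaces with new labels. After at most $m$ steps the recorded set of every term is spanning.

If $\mathcal I(w)$ is spanning, any product vector $w'$ can be written as $\sum_{\xi\in\mathcal I(w)}w'_\xi$, with the first factor of $w'_\xi$ in $\mathcal{N}_\xi$. Both $w$ and $w'_\xi$ lie in the range of $\Pi^{(m)}_\xi$. The operators $|w\rangle\langle w'|$ span all operators on $\mathcal{H}^{\otimes m}$, so we can write
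\begin{align*}
\Theta^{\otimes m}=\sum_\xi Z_\xi,\qquad Z_\xi=\Pi^{(m)}_\xi Z_\xi\Pi^{(m)}_\xi .
\end{align*}
By taking Hermitian parts we may assume that the $Z_\xi$ are Hermitian. They do not depend on $k$. Define
\begin{align*}
F_\xi=F'_\xi+Z_\xi\otimes\Theta^{\otimes(k-m)} .
\end{align*}
These operators sum to $I$, and $F_\xi$ is supported in the range of $\Pi^{(k)}_\xi$. By \eqref{approximate} it is positive as soon as $\|Z_\xi\|\,\|\Theta\|^{k-m}\le1/(km)$, which holds for large $k$.
\end{proof}

Let us construct the game. A {\it block} consists of two copies of $\rho$. Alice has $m=25$ settings $\xi=(x,x')$. On a block she measures in the basis $\mathcal{B}_x\otimes\mathcal{B}_{x'}$ and obtains a pair $(a,a')$. A {\it selection} $g$ is a function that assigns a pair $g(\xi)=(a,a')$ to every $\xi$. There are $16^{25}$ selections. Given $g$, define subspaces of Charlie's half of a block by
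\begin{align*}
\mathcal{N}_\xi=f_{x,a}\otimes\mathbb{C}^4+\mathbb{C}^4\otimes f_{x',a'},\qquad (a,a')=g(\xi).
\end{align*}
By Lemma \ref{state}(i), if Alice uses $\xi$ and obtains $g(\xi)$, Charlie's conditional state is supported in $\mathcal{N}_\xi^\perp$.

These subspaces satisfy the hypothesis of Lemma \ref{exclusion}. Suppose that a unit vector $\phi$ is orthogonal to $\mathcal{N}_\xi$ for all $\xi$ in a set $\mathcal I$. For $(x,x')\in\mathcal I$, the kernel of the first reduced density matrix of $\phi$ contains a vector of $\mathcal{B}_x$, and the kernel of the second contains a vector of $\mathcal{B}_{x'}$. Both kernels have dimension at most three. By Lemma \ref{state}(ii), at most three values of $x$ and three of $x'$ occur, so $|\mathcal I|\le9$. Since $9+9<25$, a set and its complement cannot both fail to be spanning.

Fix $k$ so that Lemma \ref{exclusion} applies to every selection, and let Alice and Charlie share $16^{25}k$ blocks. Call their state $\varrho$. It is PPT, being a tensor power of $\rho$. Alice applies her setting $\xi$ to all the blocks and outputs all the results. A setting of Charlie consists of a selection $g$ and a set of $k$ blocks. On those blocks he performs the POVM that Lemma \ref{exclusion} provides for $g$, and he outputs a label $\xi'$. They {\it lose} if $\xi'=\xi$ and Alice's result is $g(\xi)$ on each of those $k$ blocks. By construction, the quantum behaviour never loses.

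Every local deterministic behaviour loses for some pair of settings. Indeed, Alice's response function defines a selection on each block, and some selection $g$ occurs on at least $k$ blocks. Give Charlie this $g$ and $k$ such blocks, and give Alice the setting that Charlie then outputs.

Finally we bring in Bob. He holds the purifying system of $\sum_j\varrho^{1/2}|j\rangle\otimes|j\rangle$. Let $E$ and $F$ be the effects of a losing pair of outcomes, and let $\Gamma$ denote transposition on Charlie's side. Then
\begin{align*}
0=\tr\varrho\,(E\otimes F)=\tr\varrho^\Gamma(E\otimes F^{T}).
\end{align*}
Both factors in the last trace are positive, so $\varrho^\Gamma(E\otimes F^T)=0$. Applying $\Gamma$ again gives
\begin{align}
(I\otimes F)\,\varrho\,(E\otimes I)=0 .
\label{orthogonality}
\end{align}
Bob's unnormalized states conditioned on $E$ alone and on $F$ alone are the transposes of $\varrho^{1/2}(E\otimes I)\varrho^{1/2}$ and $\varrho^{1/2}(I\otimes F)\varrho^{1/2}$. By \eqref{orthogonality} they have orthogonal supports.

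For each effect $E$ of Alice, give Bob a yes-no measurement that tests the support of his state conditioned on $E$. With this setting $q(E,\text{no})=0$ and $q(\text{yes},F)=0$. Both events belong to links. Hence every extension $p$ satisfies
\begin{align*}
p(E,F)\le p(E,\text{no})+p(\text{yes},F)=0 ,
\end{align*}
and by non-signaling $p(E,F)=0$ whatever Bob measures. So $p_{02}$ never loses, and it can contain no local component.

The link marginals can be made non-local by adding a singlet on each link, with further settings for a CHSH test \cite{CHSH}. The argument still applies to the original settings. We have proved the following result, which gives quantum non-locality transitivity in the sense of \cite[Definition 2]{Chen}.

\begin{theorem}\label{transitivity}
There is a three-party quantum experiment with non-local marginals $q_{01}$ and $q_{12}$ such that every non-signaling behaviour $p$ with these two marginals has $\lambda(p_{02})=0$.
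\end{theorem}

\section{Transport of quantum correlations along a chain and the accumulation of deviations}
Theorem \ref{transitivity} spans two links. For $n\ge3$ links we use a different construction, which can force any correlation between the ends. Let
\begin{align*}
Q(a,b|x,z)=\langle\psi|E_{a|x}\otimes F_{b|z}|\psi\rangle
\end{align*}
be a finite-dimensional quantum behaviour. By purification and dilation we may assume that $\psi$ is a unit vector and that the $E_{a|x}$ are projectors. We write $s=(x,a)$ and $E_s=E_{a|x}$. The sites $0$ and $n$ hold the two parts of $\psi$ and perform these measurements.

The idea is that a branch of small weight carries a record of the outcome at site $0$ along the chain, where it is compared with the outcome at site $n$. Tests on the links show that this branch is a fair sample of the main one. The state is a history state in the manner of Feynman and Kitaev \cite{Kitaev}, with its main branch split into terms of equal amplitude as in \cite{Zurek}. The tests are chained Bell measurements \cite{BC}, whose use to constrain correlations with outside events goes back to \cite{BKP,CR}.

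Fix an odd integer $N\ge3$ and an integer $J\geq 1$, and put $\theta=\pi/(2N)$. The sites $1$ and $2$ have orthonormal {\it standard bases} consisting of the numerals $1,\dots,J$ and of three symbols $\sL_s,\sM_s,\sR_s$ for each $s$. The sites $3,\dots,n-1$ have the symbols $\sL_s,\sM_s$ and one further symbol $\sR$. At those sites $\sR_s$ means $\sR$.

For $0\le t\le n-1$, let $w_{s,t}$ be the word on the sites $1,\dots,n-1$ with $\sL_s$ before site $t$, $\sM_s$ at site $t$, and $\sR_s$ after it. Let $w_j$ be the word $(j,j,\sR,\dots,\sR)$. The state of the chain is
\begin{align}
\Psi=\kappa\Big[\cos\theta\sum_{j=1}^J\psi\otimes w_j
+\sum_s\Big(\cot\theta\,(I-E_s)\psi\otimes w_{s,0}+\sum_{t=1}^{n-1}E_s\psi\otimes w_{s,t}\Big)\Big].
\label{chain}
\end{align}
The words are distinct, so $\kappa^{-2}=J\cos^2\theta+K$, with $K$ independent of $J$.

We consider two families of orthonormal pairs $(u,u')$ and $(v,v')$, at the left and right site of a link respectively.
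\begin{itemize}
\item[(a)] For each $s,j$, on the link $(1,2)$: $(u,u')=(j,\sD_s)$ and $(v,v')=(j,\sR_s)$, where $\sD_s=\cos\theta\,\sM_s+\sin\theta\,\sR_s$.
\item[(b)] For each $s$ and $1\le t\le n-2$, on the link $(t,t+1)$: $(u,u')=(\sM_s,\sL_s)$ and $(v,v')=(\sR_s,\sM_s)$.
\end{itemize}
In both cases the projection of $\Psi$ onto $\spn\{u,u'\}\otimes\spn\{v,v'\}$ has the form
\begin{align}
(u\otimes v+u'\otimes v')\otimes\chi,\qquad\|\chi\|\le\kappa .
\label{pair}
\end{align}
In case (b) the two terms come from $w_{s,t}$ and $w_{s,t+1}$. In case (a) we use
\begin{align*}
\cos\theta\,E_s\psi+\sin\theta\cot\theta\,(I-E_s)\psi=\cos\theta\,\psi .
\end{align*}

For each member of these families and $0\le k\le N$, define an event $G_k$. For even $k$ it is the outcome $\cos(k\theta)u+\sin(k\theta)u'$ at the left site. For odd $k$ it is the outcome $\cos(k\theta)v+\sin(k\theta)v'$ at the right site. For $k=0$ and $k=N$ the vectors are $u$ and $v'$, and we use the standard basis. For other $k$ the basis consists of the given vector, its orthogonal vector in the same plane, and all standard vectors orthogonal to that plane. At site $1$ in case (a) it is completed by $\sD_s^\perp=-\sin\theta\,\sM_s+\cos\theta\,\sR_s$. These bases and the standard bases are the measurements of the interior sites.

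Let $p$ be an extension of this experiment. An event on a link with quantum probability zero has $p$-probability zero, and we call it impossible. Fix $s=(x,a)$ and $(z,b)$. Let $W$ be the event that the ends, with settings $x$ and $z$, give $a$ and $b$. With site $t$ in its standard basis, put
\begin{align*}
\mu_t=p(W,\ \sM_s\text{ at site }t).
\end{align*}

The events $G_k$ and $G_{k+1}$ belong to different sites, so they can be tested together. If $G_k$ occurs and $G_{k+1}$ does not, the site of $G_{k+1}$ has given either the orthogonal vector in its plane or a vector orthogonal to the plane. By \eqref{pair}, the first alternative has probability at most $\kappa^2\sin^2\theta$. We call the second alternative a {\it leak}.

Consider case (a). If $G_k$ is at site $1$, it confines site $2$ to $\spn\{j,\sR_s\}$, and a leak is impossible. If $G_k$ is at site $2$, it confines site $1$ to $\spn\{j,\sM_s,\sR_s\}$, and the only possible leak is $\sD_s^\perp$. The joint probability of this outcome and of $a$ at site $0$ is fixed by the link $(0,1)$. It equals $\kappa^2\sin^2\theta\,\|E_s\psi\|^2$. So for every $k<N$,
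\begin{align*}
p(W,G_k)\le p(W,G_{k+1})+2\kappa^2\sin^2\theta .
\end{align*}
The event $G_N$ is $\sR_s$ at site $2$. It leaves only the standard outcomes $\sM_s$ and $\sR_s$ at site $1$, and $\sR_s$ is impossible together with $a$ because $E_s(I-E_s)=0$. Thus
\begin{align}
p(W,\ j\text{ at site }1)\le\mu_1+2N\kappa^2\sin^2\theta .
\label{first}
\end{align}

Consider case (b). Let $Y$ be the event that, in the standard bases, site $t-1$ shows $\sL_s$ and site $t+2$ shows $\sR$. The first condition is omitted if $t=1$, and the second if $t=n-2$. No leak can occur together with $W$ and $Y$:
\begin{itemize}
\item If $G_k$ is at site $t$, the only possible leak is $\sL_s$ at site $t+1$. This symbol never occurs at site $n-1$, and it is never followed by $\sR$.
\item If $G_k$ is at site $t+1$ and $t\ge2$, the symbol $\sL_s$ at site $t-1$ confines site $t$ to $\spn\{\sM_s,\sL_s\}$.
\item If $G_k$ is at site $2$ and $t=1$, the only possible leak is $\sR_s$ at site $1$. This is impossible together with $a$.
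\end{itemize}
Hence $p(W,Y,G_k)\le p(W,Y,G_{k+1})+\kappa^2\sin^2\theta$. When all interior sites use the standard basis, $\sM_s$ at site $t$ forces, one link at a time, $\sL_s$ on its left and $\sR_s$ on its right. Therefore $p(W,Y,G_0)=\mu_t$. Since $p(W,Y,G_N)\le\mu_{t+1}$,
\begin{align}
\mu_t\le\mu_{t+1}+N\kappa^2\sin^2\theta .
\label{step}
\end{align}
The last link gives
\begin{align}
\mu_{n-1}\le q(\sM_s\text{ at site }n-1,\ b\text{ at site }n)=\kappa^2\,Q(a,b|x,z).
\label{last}
\end{align}

We combine \eqref{first}--\eqref{last} and sum over $j$. Site $1$ fails to show a numeral with probability $K\kappa^2$. Also $J\kappa^2\le1/\cos^2\theta$ and $N\sin^2\theta\le\pi^2/(4N)$. This yields
\begin{align*}
p_{0n}(a,b|x,z)\le\frac1{\cos^2\theta}\Big(Q(a,b|x,z)+\frac{n\pi^2}{4N}+\frac KJ\Big).
\end{align*}
The total variation distance is the sum over $a,b$ of the positive part of $p_{0n}-Q$. Taking first $N$ and then $J$ large, we obtain the following theorem.

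\begin{theorem}\label{transport}
Let $Q$ be a finite-dimensional bipartite quantum behaviour, $n\ge3$ and $\varepsilon>0$. There is an experiment with $n$ links all of whose extensions satisfy $\|p_{0n}-Q\|\le\varepsilon$.
\end{theorem}

So far the links have been exactly quantum. Running many copies of either construction in parallel gives the best possible tolerance to deviations.

\begin{theorem}\label{main}
For every $n\ge2$ and $\varepsilon>0$ there is an experiment with $n$ links such that every non-signaling behaviour $p$ with the same settings and outcomes satisfies
\begin{align}
\lambda(p_{0n})\le\sum_{i=1}^n\|p_{i-1,i}-q_{i-1,i}\|+\varepsilon .
\label{inequality}
\end{align}
Conversely, for every experiment and all $\delta_i\ge0$ with $\sum_i\delta_i\le1$, there is a non-signaling $p$ with $\|p_{i-1,i}-q_{i-1,i}\|\le\delta_i$ and $\lambda(p_{0n})\ge\sum_i\delta_i$.
\end{theorem}

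The proof uses two ideas from the parallel repetition of games. The frequencies produced by a non-signaling behaviour are almost non-signaling \cite{BFS,ARV}, and local players rarely exceed their single-round winning rate \cite{Rao}. We prove the versions that we need.

\begin{proof}
We start from a base experiment and a game for its two ends, played with uniform independent settings. For $n=2$ we use the game of Section 3, without the added singlets. For $n\ge3$ we use the CHSH game and Theorem \ref{transport}, with $Q$ an optimal quantum strategy. In both cases there are numbers $\omega_0<\omega$ such that local behaviours win with probability at most $\omega_0$, while every extension wins with probability greater than $\omega$.

The new experiment consists of $k$ copies of the base experiment, which we call rounds. A setting is a string of base settings. Let $p$ be a non-signaling behaviour for it; within a site, the outcome of a round may depend on the whole string. Choose all settings uniformly and independently. Let $f$ be the empirical distribution, over the $k$ rounds, of the tuple of all settings and outcomes of a round. Let $\mathrm{win}(f)$ be the fraction of rounds won. Every term $o(1)$ below tends to zero as $k\to\infty$, uniformly in $p$.

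{\it Step 1.} Let $X_i$ be the set of base settings at site $i$, and let $w$ range over the settings and outcomes of one round at all the other sites. Put
\begin{align*}
\nu_i(f)=\sum_{x_i,w}\Big|f(x_i,w)-\frac{f(w)}{|X_i|}\Big| .
\end{align*}
Let $e_i(f)$ be the total variation distance between the marginal of $f$ on the link $(i-1,i)$ and the quantum distribution of one round on that link, with uniform settings.

Suppose that all $\nu_i$ and $e_i$ vanish for a probability distribution $f$. The probability of a tuple of settings then depends on none of its entries, so the settings are uniform. Moreover, the conditional distribution of the outcomes is an extension of the base experiment. Hence $\mathrm{win}(f)>\omega$. The maximum of all $\nu_i$ and $e_i$ is thus a positive continuous function on the compact set $\{\mathrm{win}(f)\le\omega\}$. So there is $\gamma>0$, independent of $k$, such that $\mathrm{win}(f)\le\omega$ forces some $\nu_i(f)$ or $e_i(f)$ to exceed $\gamma$.

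{\it Step 2.} By non-signaling, the string of settings at site $i$ is independent of all settings and outcomes at the other sites. Conditioned on the latter, each difference in $\nu_i(f)$ is an average of $k$ independent centred variables bounded by $1$. Its mean absolute value is at most $k^{-1/2}$, so $\Pr[\nu_i>\gamma]=o(1)$.

For the quantum behaviour, $\Pr[e_i>\gamma]=o(1)$ by the law of large numbers. This event involves only one link, so under $p$ its probability is larger by at most $\|p_{i-1,i}-q_{i-1,i}\|$. By Step 1,
\begin{align}
\Pr[\mathrm{win}(f)\le\omega]\le\sum_{i=1}^n\|p_{i-1,i}-q_{i-1,i}\|+o(1).
\label{upper}
\end{align}

{\it Step 3.} Consider a local deterministic behaviour for the two ends, and let $\eta$ be its probability of winning more than a fraction $\omega$ of the rounds. Draw $h$ independent strings of settings for each end. By two applications of Jensen's inequality, with probability at least $\eta^{h^2}$ all $h^2$ pairs of strings win more than a fraction $\omega$.

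For a round $l$, let $d_l$ be the total variation distance between the uniform distribution on pairs of settings and the product of the two empirical distributions of the $h$ settings in that round. The fraction of the $h^2$ pairs that win round $l$ is the winning probability of a local single-round strategy under this product distribution. In that strategy each player picks at random one of the drawn strings that has the required setting in round $l$, and answers as for that string (arbitrarily, if there is none). The fraction is therefore at most $\omega_0+d_l$. It follows that
\begin{align*}
\eta^{h^2}\le\Pr\Big[\frac1k\sum_{l=1}^kd_l>\omega-\omega_0\Big].
\end{align*}
The $d_l$ are independent and identically distributed, and do not depend on the behaviour. Fix $h$ so that their mean is less than $\omega-\omega_0$. Then $\eta=o(1)$ uniformly over deterministic local behaviours, and hence over all local ones. Applied to the local part of $p_{0n}$, this gives
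\begin{align*}
\Pr[\mathrm{win}(f)\le\omega]\ge\lambda(p_{0n})-o(1).
\end{align*}
Together with \eqref{upper} this proves \eqref{inequality} for large $k$.

For the converse, with probability $\delta_i$ replace the state by the product of its reduced states on $\{0,\dots,i-1\}$ and $\{i,\dots,n\}$. With the remaining probability leave it unchanged. The $i$-th replacement affects no link other than $(i-1,i)$, and it makes the ends independent. Born's rule for this mixture gives the required behaviour.
\end{proof}

\section{General consequences for theories of bounded range}
The first consequence limits the rate at which non-locality can be lost. Suppose that $n\ge2$ and $nr>\ell$. Place the sites of the experiment of Theorem \ref{main} along a circle, with consecutive sites at distance $r$. They are in convex position, and for a large enough radius the ends are more than $\ell$ apart. By \eqref{profiles} and \eqref{inequality}, $\Lambda(\ell)\le n\delta(r)+\varepsilon$ for every $\varepsilon>0$.

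\begin{corollary}\label{linear}
Every theory without superluminal signaling satisfies
\begin{align}
\Lambda(\ell)\le n\,\delta(r)\qquad\text{whenever } n\ge2,\ nr>\ell .
\end{align}
In particular, if $\liminf_{r\to0}\delta(r)/r=0$, then $\Lambda(\ell)=0$ for all $\ell$.
\end{corollary}

Thus, if quantum mechanics is exact for pairs within some distance, however small, there are pairs at arbitrarily large distance whose local weight is arbitrarily close to zero.

The second consequence concerns a bounded range. For $\Lambda(D)=1$ and $r\le D$, the choice $n=\lfloor D/r\rfloor+1$ gives $\delta(r)\ge1/n\ge r/(D+r)$.

A simple model shows that this has the right order of magnitude. Partition space by a cubic grid of side $D/\sqrt3$ with a uniformly random shift. Replace the state by the tensor product of its reduced states on the cubes, and apply Born's rule. The result is a mixture of quantum behaviours, so it is non-signaling. Sites more than $D$ apart never share a cube, so their outcomes are independent. Sites that share a cube have the quantum statistics. Two sites with displacement $y$ are in different cubes with probability at most $\sqrt3\,\|y\|_1/D\le3|y|/D$. This proves both parts of the next statement.

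\begin{corollary}\label{bounded}
If a theory has no superluminal signaling and all pairs more than $D$ apart are Bell local, then
\begin{align}
\delta(r)\ge\frac{r}{D+r},\qquad0<r\le D .
\label{lower}
\end{align}
There is such a theory with $\delta(r)\le3r/D$ for all $r$.
\end{corollary}

The third consequence concerns Hamilton-Randers theory. For photons, (H2) holds with $D=cT_{min}$. By \eqref{lower}, the assertions (H1), (H2) and (H3), read as in Section 2, are inconsistent for every value of $T_{min}$ and every shape of the transition. If (H2) and (H3) are kept, the range bound \eqref{range} must be supplemented by
\begin{align}
\delta(r)\ge\frac{r}{c\,T_{min}+r},\qquad0<r\le c\,T_{min}.
\end{align}
The sub-quantum time scale must then affect the statistics of some pairs at first order in their separation.

\begin{example}
Suppose that a pair at distance $r$ has the quantum statistics with probability $v(r)$ and local statistics otherwise, with $v$ non-increasing. Then $\delta(r)\le1-v(r)$ and $\Lambda(\ell)\ge1-v(\ell)$. By Corollary \ref{linear}, the law $v(r)=\exp[-(r/r_0)^\alpha]$ leads to superluminal signaling for every $\alpha>1$. This includes Gaussian decay.

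The value $\alpha=1$ is possible. In the model above, replace the grid by the cells of a stationary isotropic Poisson process of planes. The number of planes meeting a segment is a Poisson variable with mean proportional to its length, so two sites share a cell with probability $\exp(-r/r_0)$.
\end{example}

\section{Discussion: the problem of signaling, the relation with earlier arguments and some limitations}
The evidence for (H3) in \cite{GT} is that two known signaling protocols do not apply. One needs a persistent collapse, and the other needs influences of finite speed. The argument given here needs neither. Contextuality of the sub-quantum variables and the second time parameter do not affect it, since it refers only to observable probabilities.

The result of \cite{SBSG} assumes quantum statistics for groups of nearby observers, a sharp cutoff, and locality of the distant pair conditioned on the other results. Corollary \ref{bounded} uses only pairs, allows a transition of any width, and assumes only that the distant pair, taken alone, violates no Bell inequality. It also determines the unavoidable deviation up to a constant factor.

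Conditional locality implies locality of the marginal, so the case $n=2$ of Theorem \ref{main} also gives witnesses of the kind used against finite-speed models. If the state is prepared with probability $v$ and replaced by arbitrary noise otherwise, \eqref{inequality} still forces non-locality for $v>(1+\varepsilon)/2$. The best threshold reported in \cite{Li} is about $0.858$, for white noise. That witness needs only five qubits, however, whereas ours need very large dimensions.

Section 3 has a consequence of independent interest. Bound entangled states were known to allow steering \cite{Moroder} and to violate Bell inequalities \cite{VB}. The game constructed there shows that a bipartite PPT state can be fully non-local, which to our knowledge is new.

Let us state the limits of the results. The function $\delta$ is a worst case over all finite-dimensional experiments, so existing tests with qubits do not give a numerical bound on $T_{min}$ through \eqref{lower}. A theory can evade our conclusions if it restricts the states and measurements that exist, or if its range grows without bound with the dimension or the number of entangled particles. This is why we applied them to the universal massless bound in \eqref{range}. The models of Section 5 show that our bounds are sharp for simultaneous measurements. They are non-linear in the state, and we do not claim that they extend to a dynamics with sequential measurements. Finally, we have not tried to minimize the size of the constructions, and the smallest quantum example of transitivity remains to be found.

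\end{document}
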